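# Dimension-Free Robust Inference of Portfolio Risks

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Robust H-CLUB of Fan, Han, Liu and Vickers is a bootstrap confidence bound for the variance of a portfolio, built from Kendall's tau and median absolute deviations. We prove that a full-sample version is valid at the root-$T$ rate in every dimension, under summable strong mixing coefficients. Under $\rho$-mixing we find the exact range of leverage: asymptotic normality holds for gross exposure $o(T^{1/4})$ and can fail at any constant multiple of $T^{1/4}$. We also construct a dimension-free simultaneous band, which covers portfolios selected from the data.

## 1 Introduction

Consider stationary asset returns $R_1,\dots,R_T\in\mathbb R^d$ with covariance matrix $\Sigma$. A portfolio $w\in\mathbb R^d$ has risk $(w^\top\Sigma w)^{1/2}$ and gross exposure $\|w\|_1$. Given an estimator $\widehat\Sigma$, we seek a confidence interval for $w^\top\Sigma w$.

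Fan, Liao and Shi (2015) introduced the high-confidence level upper bound (H-CLUB) for this purpose, assuming light tails. Fan, Han, Liu and Vickers (2015), hereafter FHLV, made it robust for elliptical returns by using ranks, quantiles and a block bootstrap. Their theory restricts the dimension and the gross exposure, and it requires $\phi$-mixing, which excludes Gaussian autoregressions. When the volatilities are unknown, it estimates correlations from a vanishing fraction of the sample and so loses the root-$T$ rate.

This paper removes or relaxes each of these restrictions.

| | FHLV, known volatilities | FHLV, unknown volatilities | This paper, both cases |
|---|---|---|---|
| Dimension | $\log d=o(T^{1/2})$ | $\log d=o(T^{1/5})$ at best | arbitrary |
| Dependence | $\phi(n)\le n^{-1-\epsilon}$ | $\phi(n)\le Ce^{-cn^r}$ | $\sum_n\alpha(n)<\infty$ |
| Interval length | $T^{-1/2}$ | $T^{-(1-\delta)/2}$ | $T^{-1/2}$ |
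| Gross exposure | $O(1)$ | $O(1)$ | $O(1)$; under $\rho$-mixing $o(T^{1/4})$, which is sharp |

For unknown volatilities we also need a moment condition matched to the mixing rate. It is implied by the assumptions of FHLV, and for independent data it reduces to four moments.

The dimension disappears because we average entrywise remainders against the portfolio weights, in place of bounding their maximum. The main work is to obtain sharp moment bounds for these remainders, for the sample and the bootstrap at once.

### 1.1 Other Related Work

Gross-exposure constraints are studied by Fan, Zhang and Yu (2012). For $U$-statistics, Yoshihara (1976) and Giraudo (2026) work under $\beta$-mixing. Dehling and Wendler (2010) treat $\alpha$-mixing and the block bootstrap, with a continuity condition on the kernel and a faster mixing rate. Kroll (2024) transfers limit theorems for the empirical process of a strongly mixing sequence to Kendall's tau. Shen, Han and Witten (2019, 2020) expand kernels into products under geometric $\alpha$-mixing. Our Lemma 5.3 uses that idea with a dyadic expansion, together with Yoshihara's counting argument and a random-sign device from Rio (2017).

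For linear statistics we follow Doukhan, Massart and Rio (1994) and Radulović (1996), but we need a version for triangular arrays. Related results on quantiles appear in Ghosh (1971), Sharipov and Wendler (2012), and Liu and Liu (2018).

For independent data, the bootstrap has been justified for the max norm and Hilbert norm of $U$-statistics (Chen, 2018; Chakraborty and Das, 2026). It has also been justified for the operator norm of the sample covariance under eigenvalue decay (Lopes, 2022). Our band instead uses traces of matrix powers, as in the theory of graph limits (Lovász, 2012).

### 1.2 Notation

We write $Pg=\int g\,dP$. The letters $c,C$ denote positive constants that depend only on the fixed quantities in the assumptions. For a probability vector $p$, let
$$\|u\|_p^2=\sum_j u_j^2/p_j,\qquad |M|_p^2=\sum_{j,k}p_jp_kM_{jk}^2,$$
with $0/0=0$. The Cauchy–Schwarz inequality gives
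$$\|u\|_1\le\|u\|_p,\qquad |u^\top Mu'|\le\|u\|_p\|u'\|_p|M|_p. \tag{1.1}$$

### 1.3 Paper Organization

Section 2 defines the procedures and Section 3 states the results. Section 4 discusses their scope. All proofs are in Section 5.

## 2 Robust H-CLUB

The dimension, the law of the process and the portfolio $w\ne0$ may all change with $T$. We use the model of FHLV.

- **(A0).** $\{R_t\}_{t\in\mathbb Z}$ is strictly stationary, and $R_t$ has the law of $\mu+\xi AU$. Here $AA^\top=\Sigma$ is positive definite, $U$ is uniform on the unit sphere, and $\xi>0$ is independent of $U$ with $\mathbb E\xi^2=d$. The marginal distributions are continuous.

Write $\Sigma=D\Sigma^0D$, where $\Sigma^0$ is the correlation matrix. Let
$$h_{jk}(x,y)=\operatorname{sign}(x_j-y_j)\operatorname{sign}(x_k-y_k),\qquad \widehat\tau_{jk}=\binom T2^{-1}\sum_{s<t}h_{jk}(R_s,R_t).$$
The population version satisfies $\Sigma^0_{jk}=\sin(\pi\tau_{jk}/2)$ (Lindskog et al., 2003), and we set $\widehat\Sigma^0_{jk}=\sin(\pi\widehat\tau_{jk}/2)$.

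The circular block bootstrap (Politis and Romano, 1992) draws $b=\lfloor T/l\rfloor$ blocks of length $l$ independently and uniformly from the periodically extended sample. We allow any $l\to\infty$ with $l=o(T)$. A star marks bootstrap quantities.

### 2.1 Known Marginal Volatilities

Here $\widehat\Sigma=D\widehat\Sigma^0D$. As in FHLV, the bound is
$$\widehat U(\gamma)=\Phi^{-1}(1-\gamma/2)\,\widehat\sigma/\sqrt T,\qquad \widehat\sigma^2=\operatorname{Var}^*(\sqrt T\,w^\top\widehat\Sigma^*w).$$

### 2.2 Unknown Marginal Volatilities

Let $\widehat m_j$ be the sample median absolute deviation of asset $j$, using lower medians. Let $\widehat s_1$ be the sample standard deviation of asset 1. Using the whole sample throughout, put
$$\widehat D_{jj}=\widehat m_j\widehat s_1/\widehat m_1,\qquad \widehat\Sigma=\widehat D\widehat\Sigma^0\widehat D,$$
with $\widehat D=0$ if $\widehat m_1=0$. We recompute both $\widehat D$ and $\widehat\Sigma^0$ on each resample. The bound $\widehat U(\gamma)$ is the bootstrap $(1-\gamma)$-quantile of $|w^\top(\widehat\Sigma^*-\widehat\Sigma)w|$.

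**Remark 2.1.** The bootstrap analyzed by FHLV holds $\widehat D$ fixed. Without data splitting this is invalid. For $w=(1,0,\dots,0)^\top$ it gives an interval of length $o_P(T^{-1/2})$, whereas the error of $\widehat s_1^2$ is of order $T^{-1/2}$.

## 3 Asymptotic Theory

Let $X_t=D^{-1}(R_t-\mu)$ have law $P$. Its coordinates share one symmetric law. Let $f$ be the density of $X_{11}$, let $m$ be the median of $|X_{11}|$, and let $Q(u)=\inf\{x:\mathbb P(|X_{11}|>x)\le u\}$. Define
$$g_{jk}(x)=\pi\cos(\pi\tau_{jk}/2)\Big\{\int h_{jk}(x,y)\,dP(y)-\tau_{jk}\Big\},$$
$$\lambda(u)=\frac{1/2-\mathbf 1(|u|\le m)}{2mf(m)},\qquad \chi(u)=u^2-1-2\lambda(u).$$
Set $\psi_{jk}=g_{jk}$ for known volatilities, and
$$\psi_{jk}(x)=g_{jk}(x)+\Sigma^0_{jk}\{\lambda(x_j)+\lambda(x_k)+\chi(x_1)\}$$
for unknown volatilities. With $a=Dw$, put
$$r=w^\top\Sigma w,\quad \Psi=\sum_{j,k}a_ja_k\psi_{jk},\quad v^2=P\Psi^2,\quad \sigma^2=\sum_{n\in\mathbb Z}\operatorname{Cov}\{\Psi(X_0),\Psi(X_n)\}.$$

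Let $\alpha(n)$ and $\rho(n)$ be the strong mixing and maximal correlation coefficients between $\{R_t\}_{t\le0}$ and $\{R_t\}_{t\ge n}$. Below, $\bar\alpha,\bar\rho,\bar Q$ are nonincreasing, and they and $\eta>0$ do not depend on $T$. We take $\bar\alpha(0)=\bar\rho(0)=1$.

- **(B1).** $\alpha(n)\le\bar\alpha(n)$ and $\sum_n\bar\alpha(n)<\infty$.
- **(B2).** (Only for unknown volatilities.) $d\ge5$, $m\ge\eta$, $f(m)\ge\eta$, $Q\le\bar Q$, and $\sum_{n\ge0}\int_0^{\bar\alpha(n)}\bar Q(u)^4du<\infty$.

These two assumptions and (A0) are in force throughout. We consider two regimes for the portfolio: either (B3) holds, or (B4) and (B5) hold.

- **(B3).** $\|a\|_1^2=O(\sigma)$.
- **(B4).** $\rho(n)\le\bar\rho(n)$ and $\sum_n n^2\bar\rho(n)<\infty$.
- **(B5).** $r+v=O(\sigma)$ and $\|a\|_1^2=o(\sigma\sqrt T)$.

The series in (B2) is the condition of Doukhan, Massart and Rio (1994), applied to a squared return. If $\|\Sigma\|_{\max}=O(1)$ and $\sigma\ge c$, then $\|w\|_1=O(1)$ gives (B3), and $\|w\|_1=o(T^{1/4})$ gives the second part of (B5). The first part of (B5) is a nondegeneracy condition. A Gaussian autoregression with a fixed scalar coefficient satisfies (B4) uniformly in $d$.

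### 3.1 Theory for a Given Portfolio

**Theorem 3.1** (CLT). Assume (B3), or (B4) and (B5). For known or unknown volatilities, and with no condition on the growth of $d$,
$$\sqrt T\,w^\top(\widehat\Sigma-\Sigma)w/\sigma\xrightarrow{d}N(0,1).$$

**Theorem 3.2** (bootstrap). Under the same assumptions,
$$\sup_x\big|\mathbb P^*\{\sqrt T\,w^\top(\widehat\Sigma^*-\widehat\Sigma)w/\sigma\le x\}-\Phi(x)\big|\xrightarrow{P}0.$$
For known volatilities, also $\widehat\sigma^2/\sigma^2\to1$ in probability. In both settings and for each $\gamma\in(0,1)$,
$$\mathbb P\{|w^\top(\widehat\Sigma-\Sigma)w|\le\widehat U(\gamma)\}\to1-\gamma.$$

Assumptions (A1)–(A3) of FHLV imply (B1) and (B3). Their Theorems 3.1 and 3.2 therefore hold with the dimension condition deleted. Their (A1), (A6), (A8) and (A9) imply (B1) and (B2) for $d\ge5$. Hence their Theorems 3.5 and 3.6 are replaced by root-$T$ statements, in which $\sigma$ accounts for the estimation of $D$.

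Four moments cannot be weakened for unknown volatilities. For independent data and $w=(1,0,\dots,0)^\top$, the estimator is the sample variance.

The next theorem shows that the exposure condition is sharp, even for independent Gaussian returns.

**Theorem 3.3** (sharpness). Fix $c_0>0$. There are independent Gaussian returns with $d=5$ and unit variances, and portfolios with
$$w^\top\Sigma w=6,\qquad \|w\|_1=c_0T^{1/4},\qquad v=\sigma\asymp1,$$
for which every subsequential weak limit of $\sqrt T\,w^\top(\widehat\Sigma-\Sigma)w/\sigma$ has strictly positive mean. This holds for both known and unknown volatilities.

### 3.2 Theory for Data-Driven Portfolios

**Corollary 3.1.** Let $p$ be a deterministic probability vector with $\|a\|_p^2=O(\sigma)$. Let $\widehat w$ be any estimator with $\|D\widehat w-a\|_p=o_P(\|a\|_p)$. Then Theorems 3.1 and 3.2 hold with the same $\sigma$ and with $\widehat w$ in place of $w$, where $\widehat w$ is held fixed in the bootstrap.

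Under (B3) one can take $p_j\propto|a_j|$. The requirement is then only $\sum_jp_j(\widehat w_j/w_j-1)^2=o_P(1)$. Corollary 3.1 of FHLV requires root-$T$ sub-Gaussian concentration of every ratio.

Consistency of $\widehat w$ can be dropped altogether. Fix a deterministic probability vector $p$ with positive entries. Let
$$N(M)=\sup_{w\ne0}|w^\top Mw|/\|w\|_p^2,$$
which for symmetric $M$ is the spectral norm of $[\sqrt{p_jp_k}M_{jk}]$. Let $\widehat c(\gamma)$ be the bootstrap $(1-\gamma)$-quantile of $N(\widehat\Sigma^*-\widehat\Sigma)$.

**Theorem 3.4** (simultaneous band). Suppose $\|\Sigma\|_{\max}=O(1)$. With no condition on the growth of $d$, we have $\widehat c(\gamma)=O_P(T^{-1/2})$. For every $\epsilon>0$,
$$\liminf_{T}\ \mathbb P\Big\{|w^\top(\widehat\Sigma-\Sigma)w|\le\big(\widehat c(\gamma)+\epsilon T^{-1/2}\big)\|w\|_p^2\ \text{ for all }w\Big\}\ge1-\gamma.$$
With $-\epsilon$ in place of $\epsilon$, the upper limit of this probability is at most $1-\gamma$.

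For uniform $p$, the band has width $O_P(T^{-1/2})$ over all portfolios with $\|w\|_2^2\le C/d$. It thus covers norm-constrained minimum-variance portfolios (DeMiguel et al., 2009). No such statement holds over the $\ell_1$ ball. Among $d>T!$ independent assets, two have identical ranks, so their estimated correlation is one.

## 4 Conclusion and Discussion

The validity of the Robust H-CLUB for a given portfolio is limited by gross exposure, and not by dimension. The threshold $T^{1/4}$ concerns this estimator and is not a minimax bound. We have proved the full range only under (B4), and we do not know the exact threshold under slower mixing. Unknown volatilities with infinite fourth moments are also outside our results.

## 5 Proofs

### 5.1 Supporting Lemmas

Let $\widetilde P$ be either the empirical measure $P_T$ of $X_1,\dots,X_T$ or its bootstrap version $P_T^*$. A tilde marks an estimator computed from $\widetilde P$, and $\Delta=\widetilde P-P$. Expectations, $L^q$ norms and $o_P$ refer to the joint law of the data and the resampling. Statements are proved along arbitrary sequences of indices $j=j_T$, $k=k_T$, so they are uniform in $j,k$.

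We have $\widetilde P=\widetilde T^{-1}\sum_tN_t\delta_{X_t}$ with $\widetilde T\ge T/2$. The counts $N_t$ are independent of the data. They equal one or are binomial with mean at most one, so $\mathbb EN_t^4\le15$. Hence, for $Pg=0$ and $q\in\{2,4\}$,
$$\mathbb E(\Delta g)^q\le CT^{-q}\sum_{t_1,\dots,t_q\le T}|\mathbb E\,g(X_{t_1})\cdots g(X_{t_q})|. \tag{5.1}$$

We use the inequality of Rio (1993). If $Y,Y'$ depend on parts of the process separated by lag $n$, and $Q_Y,Q_{Y'}$ are the upper quantile functions of their absolute values, then
$$|\operatorname{Cov}(Y,Y')|\le4\int_0^{\alpha(n)}Q_YQ_{Y'}\,du. \tag{5.2}$$
Put $\Lambda(u)=\sum_{n\ge0}\min\{\bar\alpha(n),u\}$. This is bounded and tends to zero as $u\to0$. Under (B4) we may assume $\bar\alpha\le\bar\rho$, so that $\bar\alpha(n)=O(n^{-3})$.

**Lemma 5.1.**

(a) If $|g|\le\mathbf 1_A$, then $\mathbb E(\Delta g)^2\le C\Lambda(P(A))/T$. For disjoint sets $A_i$, we have $\sum_i\mathbb E\Delta(A_i)^2\le C\Lambda(P(\bigcup_iA_i))/T$.

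(b) If $|g|\le1$, then $\mathbb E(\Delta g)^4\le CT^{-2}\sum_{n\le T}(n+1)\bar\alpha(n)=o(1/T)$.

(c) Under (B4), if $|g|\le B$ and $Pg^2\le s^2$, then $\mathbb E(\Delta g)^4\le C(s^4T^{-2}+B^2s^2T^{-3})$.

*Proof.* The first claim of (a) follows from (5.1) and (5.2). For the second, apply the first to $\sum_i\pm\mathbf 1_{A_i}$ and average over independent random signs.

For (b) and (c), center $g$ and order the four indices, with successive gaps $n_1,n_2,n_3$. In (b), the expectation in (5.1) is at most $C\bar\alpha(\max\{n_1,n_3\})$. At most $2T^2(n+1)$ quadruples have $\max\{n_1,n_3\}=n$.

In (c), split the product at its largest gap $n$. The expectation is at most $C\bar\rho(n)B^2s^2+\bar\rho(n_1)\bar\rho(n_3)s^4$. At most $3T(n+1)^2$ quadruples have largest gap $n$. Summing gives both bounds. □

**Lemma 5.2.** Let $g=g_T$ be centered, with long-run variance tending to $s^2$. Suppose that for each $\epsilon>0$ there is a decomposition $g=g'+g''$ into centered functions such that $\sum_n|\operatorname{Cov}\{g''(X_0),g''(X_n)\}|\le\epsilon$ and one of the following holds:

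(i) $\|g'\|_\infty=O(1)$;

(ii) (B4) holds, $P(g')^2=O(1)$, and $\|g'\|_\infty=o(\sqrt T)$.

Then $\sqrt TP_Tg\to N(0,s^2)$ in law. The conditional law of $\sqrt T(P_T^*-P_T)g$ converges to $N(0,s^2)$ in probability, and its conditional variance converges to $s^2$ in $L^1$. Moreover, $T(\Delta g)^2$ is uniformly integrable.

*Proof.* By (5.1), discarding $g''$ changes $\sqrt T\Delta g$ by $O(\sqrt\epsilon)$ in $L^2$. It changes the long-run standard deviation by at most $\sqrt\epsilon$. Passing to subsequences, we may assume $g=g'$.

Let $S_n=\sum_{t\le n}g(X_t)$. The autocovariances are dominated by a fixed summable sequence, so $\mathbb ES_n^2/n\to s^2$ whenever $n=n_T\to\infty$.

*Sample.* Use blocks of length $L=\lfloor\sqrt T\rfloor$, separated by gaps of length $q=o(L)$ with $\sqrt T\bar\alpha(q)\to0$. This is possible because $n\bar\alpha(n)\to0$. The gaps and the incomplete final block contribute variance $o(T)$. By (5.2), the joint characteristic function of the block sums factorizes up to $O(\sqrt T\bar\alpha(q))$. Lemma 5.1, applied to $L$ observations, gives $\mathbb ES_L^4=o(LT)$ in both cases. Lyapunov's theorem now gives the first claim.

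*Bootstrap.* Let $W_i$ be $l^{-1}$ times the square of the sum of $g$ over the block starting at $i$. Let $\overline W=T^{-1}\sum_iW_i$. The conditional variance equals
$$\frac{T}{bl}\big\{\overline W-l(P_Tg)^2\big\}.$$
The second term in braces has mean $O(l/T)$. So does the contribution to $\overline W$ of blocks that wrap around, and we ignore both.

In case (i), the preceding argument also applies to $S_l$. Since $\mathbb EW_1\to s^2$, the variable $W_1$ is uniformly integrable. The average of $\min(W_i,K)$ has variance at most $CK^2l/T$.

In case (ii), Lemma 5.1(c) gives $\mathbb EW_1^2\le C(1+\|g\|_\infty^2/l)=o(T/l)$. Thus $\operatorname{Var}\overline W\le C(l/T)\mathbb EW_1^2\to0$.

In either case $\overline W\to s^2$ in $L^1$, and $\mathbb E[W_1\mathbf 1(W_1>\epsilon b)]\to0$ for each $\epsilon>0$. The latter gives the conditional Lindeberg condition for the $b$ independent blocks.

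Finally, both $\sqrt TP_Tg$ and $\sqrt T(P_T^*-P_T)g$ converge in law, together with their second moments. Their squares are therefore uniformly integrable. □

By passing to subsequences, the last conclusion holds without convergence of the long-run variance.

**Lemma 5.3.** The norm $\|\widetilde\Sigma^0_{jk}-\Sigma^0_{jk}-\Delta g_{jk}\|_{L^2}$ is $o(T^{-1/2})$. Under (B4) it is $O(T^{-1})$.

*Proof.* Write $h=h_{jk}$, $h_1(x)=\int h(x,y)\,dP(y)$ and $V=\iint h\,d\Delta\,d\Delta$. Then $|V|\le4$. Since $h(x,x)=0$,
$$\widetilde\tau_{jk}-\tau_{jk}=2\Delta h_1+V+O(1/T).$$
By Taylor's theorem, the remainder in the lemma is at most $C\{|V|+(\Delta h_1)^2+1/T\}$. Lemma 5.1 handles $(\Delta h_1)^2$, so it remains to bound $V$.

*Dyadic expansion.* Transform the two coordinates to be uniform on $[0,1)$. For a dyadic interval $I$, let $I^\dagger$ be its sibling. Then
$$\operatorname{sign}(u-u')=\sum_{i\ge1}\ \sum_{|I|=2^{-i}}\pm\mathbf 1_I(u)\mathbf 1_{I^\dagger}(u'),$$
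with the plus sign when $I$ is the right sibling. Truncating both sign factors at level $M$ gives
$$h^M=\sum_{1\le i,i'\le M}h^{i,i'},\qquad h^{i,i'}(x,y)=\sum_A\pm\mathbf 1_A(x)\mathbf 1_{A^\dagger}(y).$$
Here $A$ runs over dyadic rectangles with sides $2^{-i}$ and $2^{-i'}$, and $A^\dagger$ is the product of the sibling sides. Also $|h-h^M|\le k_1+k_2$, where $k_1$ (respectively $k_2$) indicates that the first (second) coordinates lie in the same interval of level $M$.

*The general bound.* Let $Z_{i,i'}=\sum_A\Delta(A)^2$. Then $|\iint h^{i,i'}d\Delta\,d\Delta|\le Z_{i,i'}$. The integral of $k_1$ against $(\widetilde P+P)^{\otimes2}$ is at most $2Z_{M,0}+8\cdot2^{-M}$, and similarly for $k_2$. Therefore
$$|V|\le2\sum_{0\le i,i'\le M}Z_{i,i'}+16\cdot2^{-M}.$$
For $0<x\le4$, take $M=\lceil\log_2(32/x)\rceil$. Lemma 5.1(a) and Markov's inequality give $T\,\mathbb P(|V|>x)\le CM^2/x$. For fixed $x$, the sum involves a fixed number of rectangles, so Lemma 5.1(b) gives $T\,\mathbb P(|V|>x)\to0$. By dominated convergence,
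$$T\,\mathbb EV^2=\int_0^42xT\,\mathbb P(|V|>x)\,dx\to0.$$

*The bound under (B4).* Let $h_2(x,y)=h(x,y)-h_1(x)-h_1(y)+\tau_{jk}$. As in (5.1),
$$\mathbb EV^2\le CT^{-4}\sum_{s,t,s',t'}|\mathbb E\,h_2(X_s,X_t)h_2(X_{s'},X_{t'})|.$$
Suppose that the smallest or the largest index is at distance $n\ge1$ from the other three. Replacing that observation by an independent copy makes the expectation zero.

To bound the cost of this replacement, attach independent random signs to the rectangles. This writes each of $h^{i,i'},k_1,k_2$ as an average of products $\varphi(x)\varphi'(y)$ with $|\varphi|,|\varphi'|\le1$. By (5.2), the cost is $O(\bar\alpha(n))$ for each $h^{i,i'}$ and for the $h_1$ term. Also by (5.2), $k_1$ and $k_2$ have expectation at most $2^{-M}+4\bar\alpha(n)$, both before and after replacement.

The total cost is thus at most $C\{M^2\bar\alpha(n)+2^{-M}\}$. With $M=\lceil3\log_2(n+2)\rceil$, this is $O(n^{-3}\log^2(n+2))$. Counting quadruples as in Lemma 5.1(b) yields $\mathbb EV^2\le C/T^2$. □

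**Lemma 5.4.** Assume (B2). Let $\widetilde m_j$ be the median absolute deviation of coordinate $j$ under $\widetilde P$. Put $e_j=\widetilde m_j/m-1$ and $z_j=e_j-\Delta\lambda(x_j)$. Then $Te_j^2$ is uniformly integrable and $\|z_j\|_{L^2}=o(T^{-1/2})$. Under (B4), $\|z_j\|_{L^1}=O(T^{-3/4})$.

*Proof.* *Step 1: the density.* The density $f$ is a scale mixture of $\varphi_d(u)=c_d(1-u^2/d)_+^{(d-3)/2}$. For $d\ge5$, both $|u|\varphi_d(u)$ and $u^2|\varphi_d'(u)|$ are bounded uniformly in $u$ and $d$. Thus $f$ is nonincreasing on $(0,\infty)$, with $f(x)\le C/x$ and $|f'(x)|\le C/x^2$. Consequently $f\ge\eta$ on $[-m,m]$. On $[m-c,m+c]$, for a fixed $c\le m/2$, the density is bounded, Lipschitz and at least $\eta/2$. Also $m\le\sqrt2$.

*Step 2: uniform integrability.* Let $Y$ be $x_j$ or $|x_j|$, with medians $q$ under $P$ and $\widetilde q$ under $\widetilde P$. Its density is at least $\eta$ near $q$. Fix a small $\delta=2^{-i_0}$. For $i>i_0$, choose intervals $I_i^\pm\subset q\pm(2^{-i-1},2^{-i})$, each of probability $\eta2^{-i-1}$.

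If $2^{-i}\le\widetilde q-q<2^{1-i}$, then $\widetilde P(Y\le q)+\widetilde P(Y\in I_i^+)\le1/2$. Hence
$$\eta2^{-i-1}\le|\Delta(Y\le q)|+|\Delta(Y\in I_i^+)|.$$
The case $\widetilde q<q$ is analogous. It follows that
$$(\widetilde q-q)^2\le C\Delta(Y\le q)^2+C\sum_{i>i_0,\pm}\Delta(Y\in I_i^\pm)^2+(\widetilde q-q)^2\mathbf 1(|\widetilde q-q|\ge\delta), \tag{5.3}$$
with $C$ independent of $\delta$. The middle term has mean at most $C\Lambda(\eta\delta)/T$.

For the last term, Lemma 5.1(b), applied to the sets $\{Y\le q\pm\delta/2\}$, gives $\mathbb P(|\widetilde q-q|\ge\delta)=o(1/T)$. If $|\widetilde q|>x\ge2$, then $\Delta(|x_j|>x)\ge1/4$. Lemma 5.1(a) therefore gives
$$\mathbb E\,\widetilde q^{\,4}\mathbf 1(|\widetilde q|>2)\le\frac CT+\frac CT\int_0^\infty x^3\Lambda\{P(|x_j|>x)\}\,dx\le\frac CT\Big(1+\sum_n\int_0^{\bar\alpha(n)}Q^4\Big)\le\frac CT.$$
By Cauchy–Schwarz, the last term in (5.3) has mean $o(1/T)$. Lemma 5.2 applies to the first term. Letting $\delta\to0$ shows that $T(\widetilde q-q)^2$ is uniformly integrable.

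Let $\widetilde\mu$ be the sample median of $x_j$. The sample median of $|x_j|$ differs from $\widetilde m_j$ by at most $|\widetilde\mu|$. So $TH^2$ is uniformly integrable, where $H=|\widetilde\mu|+|\widetilde m_j-m|$. The same follows for $Te_j^2$ and $Tz_j^2$.

*Step 3: linearization.* Let $\omega(y)$ be the supremum of $|\Delta(x_j\in I)|$ over intervals $I$ within distance $y$ of $m$ or of $-m$. Suppose $H\le c$. By symmetry of $f$, the interval with endpoints $\widetilde\mu\pm\widetilde m_j$ has $P$-mass
$$1/2+2f(m)(\widetilde m_j-m)+O(H^2).$$
Its $\widetilde P$-mass is at least $1/2$ when it is closed, and at most $1/2$ when it is open. Hence
$$|z_j|\le C\{\omega(H)+H^2\}\quad\text{on }\{H\le c\}. \tag{5.4}$$

For any $I'\subset I$ we have $|\Delta(I')|\le|\Delta(I)|+2P(I)$. Divide each of the two neighborhoods into $J$ equal intervals. Lemma 5.1(a) gives
$$\mathbb E\,\omega(y)\le C\sqrt{J\Lambda(Cy)/T}+Cy/J.$$
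Take $y=K/\sqrt T$, let $T\to\infty$, and then let $J\to\infty$. This shows $\omega(K/\sqrt T)=o_P(T^{-1/2})$ for every $K$. Thus $\sqrt Tz_j\to0$ in probability, and by uniform integrability also in $L^2$.

*Step 4: the rate under (B4).* Let $T^{-1/2}\le y\le c$. Bisect the neighborhoods repeatedly, down to length of order $1/T$. By Lemma 5.1(c), the largest $|\Delta(I)|$ at level $i$ has $L^4$ norm at most
$$C2^{i/4}\{(2^{-i}y/T)^{1/2}+(2^{-i}y)^{1/4}T^{-3/4}\}.$$
Every interval is a union of at most two pieces from each level and two subsets of pieces at the last level. Therefore
$$\|\omega(y)\|_{L^4}\le C\{(y/T)^{1/2}+y^{1/4}T^{-3/4}\log T+1/T\}\le C(y/T)^{1/2}.$$
Now split according to the dyadic size of $\sqrt TH$, and use $\mathbb EH^2\le C/T$ with Cauchy–Schwarz:
$$\mathbb E\,\omega(H)\mathbf 1(H\le c)\le CT^{-3/4}\sum_{i\ge0}2^{i/2}2^{-i}.$$
Finally, $\mathbb E|z_j|\mathbf 1(H>c)\le\|z_j\|_{L^2}\mathbb P(H>c)^{1/2}\le C/T$. Together with (5.4), this proves the lemma. □

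**Lemma 5.5.** Let $\mathcal E=D^{-1}(\widetilde\Sigma-\Sigma)D^{-1}$.

(a) For every deterministic probability vector $p$, we have $|\mathcal E-\Delta\psi|_p=o_P(T^{-1/2})$ and $\mathbb E|\Delta\psi|_p^2=O(1/T)$.

(b) Under (B3), or (B4) and (B5), we have $a^\top\mathcal Ea-\Delta\Psi=o_P(\sigma/\sqrt T)$.

For known volatilities, both remainder bounds hold in $L^2$.

*Proof.* The bound on $\Delta\psi$ follows from (5.1), (5.2) and (B2). Under (B3), part (b) follows from (a) and (1.1) with $p_j=|a_j|/\|a\|_1$, for which $\|a\|_p=\|a\|_1$. For known volatilities, the remaining claims follow from Lemma 5.3 and Minkowski's inequality.

For unknown volatilities, let $\widetilde s^{\,2}$ be the sample variance of $x_1$ and put $\kappa=\widetilde s^{\,2}/(1+e_1)^2$. By Lemma 5.4, $\kappa-1=\Delta\chi(x_1)+o_P(T^{-1/2})$. Put $\delta_{jk}=\widetilde\Sigma^0_{jk}-\Sigma^0_{jk}$. With probability tending to one,
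$$\mathcal E=F+(\kappa-1)\Sigma^0+(\kappa-1)F,$$
where
$$F_{jk}=\delta_{jk}+\Sigma^0_{jk}(e_j+e_k)+\delta_{jk}(e_j+e_k)+\widetilde\Sigma^0_{jk}e_je_k. \tag{5.5}$$

For (a), Lemmas 5.3 and 5.4 linearize the first two terms of (5.5) in $L^2$. The third term is $o(T^{-1/2})$ in $L^2$, because $\delta_{jk}$ is bounded and $o_P(1)$, while $Te_j^2$ is uniformly integrable. The last term has $|\cdot|_p$ norm at most $\sum_jp_je_j^2=O_P(1/T)$. Thus $|F|_p=O_P(T^{-1/2})$, and (a) follows.

Now assume (B4) and (B5). The last two terms of (5.5), and the remainder in $\delta_{jk}$, are $O(1/T)$ in $L^1$. The remainders $z_j$ contribute $2\sum_ja_j(\Sigma^0a)_jz_j$, and $|(\Sigma^0a)_j|\le\sqrt r$. Hence $a^\top Fa$ differs from its linear part by at most
$$C\|a\|_1^2T^{-1}+C\|a\|_1\sqrt r\,T^{-3/4}=o(\sigma/\sqrt T)$$
in $L^1$. That linear part is $\Delta\Psi-r\Delta\chi(x_1)=O_P(\sigma/\sqrt T)$. Since $r=O(\sigma)$, part (b) follows. □

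### 5.2 Proofs of Theorems 3.1 and 3.2 and Corollary 3.1

Apply Lemma 5.2 to $g=\Psi/\sigma$. For known volatilities take $g''=0$. Otherwise take $g''$ to be the centered version of $(r/\sigma)x_1^2\mathbf 1(|x_1|>K)$. In both regimes $r=O(\sigma)$. By (5.2), the absolute autocovariances of $g''$ sum to at most
$$C\sum_n\int_0^{\bar\alpha(n)}\bar Q^4\,\mathbf 1(\bar Q>K)\,du,$$
which tends to zero as $K\to\infty$. Also $\|g'\|_\infty\le C_K\|a\|_1^2/\sigma$. So (B3) gives case (i), and (B4) with (B5) gives case (ii).

Lemma 5.5(b), applied to $P_T$ and to $P_T^*$, gives
$$w^\top(\widehat\Sigma-\Sigma)w=P_T\Psi+o_P(\sigma/\sqrt T),\qquad w^\top(\widehat\Sigma^*-\widehat\Sigma)w=(P_T^*-P_T)\Psi+o_P(\sigma/\sqrt T).$$
Both distributional limits follow. For known volatilities the remainders are negligible in $L^2$, so their conditional standard deviations are $o_P(\sigma/\sqrt T)$. This gives $\widehat\sigma/\sigma\to1$ in probability. In both settings $\sqrt T\widehat U(\gamma)/\sigma\to\Phi^{-1}(1-\gamma/2)$ in probability, which proves the coverage statement.

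For the corollary, (B3) holds by (1.1). With $\widehat a=D\widehat w$,
$$|\widehat a^\top\mathcal E\widehat a-a^\top\mathcal Ea|\le\|\widehat a-a\|_p\|\widehat a+a\|_p|\mathcal E|_p=o_P(\sigma/\sqrt T),$$
for both the sample and the bootstrap. For known volatilities the same bound holds in conditional $L^2$, since $\mathbb E|\mathcal E|_p^2=O(1/T)$. □

### 5.3 Proof of Theorem 3.3

Let $\epsilon=9/(c_0^2\sqrt T)$. Give the first three assets the common correlation $\varrho=-1/2+\epsilon$, and let the other two be independent of everything else. Take $w=\epsilon^{-1/2}(1,1,1,0,0)^\top$. It has the stated variance and exposure. By homogeneity we work with $a=(1,1,1,0,0)^\top$, for which $r=6\epsilon$, and we must show $v\asymp\epsilon$.

*An exact identity.* Write $\widehat\Sigma^0_{jk}=\cos\widehat\theta_{jk}$, where $\widehat\theta_{jk}/\pi$ is the fraction of discordant pairs of observations. Among three signs, either zero or two pairs disagree. Therefore
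$$\widehat\theta_{12}+\widehat\theta_{13}+\widehat\theta_{23}=2\pi-3\widehat u,$$
where $3\widehat u/(2\pi)$ is the fraction of pairs $s<t$ for which the first three coordinates of $X_s-X_t$ share a sign.

Put $\vartheta_{jk}=\widehat\theta_{jk}+\widehat u$, so that these three angles sum to $2\pi$. Put $\nu_j=1+e_j$ and keep $\kappa$ from Lemma 5.5. For known volatilities, set $\nu_j=\kappa=1$. Then
$$a^\top\widehat\Sigma a=\kappa\{|\zeta|^2+\widehat u\,\Gamma\},\qquad \zeta=\nu_1+\nu_2e^{i\vartheta_{12}}+\nu_3e^{-i\vartheta_{13}}, \tag{5.6}$$
where
$$\Gamma=2\sum_{j<k\le3}\nu_j\nu_k\frac{\cos(\vartheta_{jk}-\widehat u)-\cos\vartheta_{jk}}{\widehat u}$$
is a smooth function of $(\nu,\vartheta,\widehat u)$. At the population values, $\zeta=0$ and $\widehat u$ equals $u=2\pi/3-\arccos\varrho\asymp\epsilon$.

*Expansion.* Let $s(x)=x_1+x_2+x_3$, and let $X'$ be an independent observation. If the first three coordinates of $x-X'$ share a sign, their Euclidean norm is at most $|s(x)-s(X')|$. The projection of $X'$ onto the plane $\{x_1+x_2+x_3=0\}\subset\mathbb R^3$ has a bounded density and is independent of $s(X')$. The event therefore has probability at most $C\{s(x)^2+\epsilon\}$.

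It follows that the first Hoeffding projection of $\widehat u$ has $L^2(P)$ norm $O(\epsilon)$. Its degenerate part has standard deviation $O(\sqrt\epsilon/T)$. So $\widehat u-u=O_P(1/T)$, and it is linear up to $o_P(1/T)$.

The statistics $\Gamma$ and $\kappa$ are linear up to $o_P(T^{-1/2})$. In the expansion of (5.6), their fluctuations are multiplied by constants of order $\epsilon$. The gradient of $|\zeta|^2$ vanishes at the population values. By the chain rule, the linear terms add up to $P_T\Psi$. Thus $v=O(\epsilon)$ and
$$a^\top(\widehat\Sigma-\Sigma)a=P_T\Psi+|\zeta|^2+o_P(1/T). \tag{5.7}$$

*Lower bound on $v$.* Let $S$ be the Gaussian score for $\varrho$. The eigenvalues of the $3\times3$ block are $2\epsilon,1-\varrho,1-\varrho$, so $PS^2\le C\epsilon^{-2}$. Differentiating $\sin(\pi\tau_{jk}/2)=\varrho$ gives $P(g_{jk}S)=1$ for distinct $j,k\le3$. Functions of a single coordinate are uncorrelated with $S$, because the marginal laws do not depend on $\varrho$. Hence $P(\Psi S)=6$, and $v\ge c\epsilon$ by Cauchy–Schwarz.

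*The quadratic term.* By Lemmas 5.3 and 5.4, $\sqrt T\zeta$ converges to a centered complex Gaussian variable. Its influence function is the limit at $\epsilon=0$, where the first three coordinates lie in the plane $s(x)=0$.

The part coming from the angles is a constant multiple of $g_{12}e^{2\pi i/3}-g_{13}e^{-2\pi i/3}$. This is continuous. It is not identically zero, because $g_{12}$ is nonconstant and the two coefficients are linearly independent over $\mathbb R$. For unknown volatilities the added terms jump across the line $x_1=m$, so the total is again nonzero. The Gaussian limit is therefore not identically zero.

Divide (5.7) by $\sigma/\sqrt T\asymp1/T$. The first term has mean zero and variance one, so each of its weak limits has mean zero. The second is tight and nonnegative, and each of its weak limits has positive mean. □

### 5.4 Proof of Theorem 3.4

Put $Z=\sqrt T\,D(P_T\psi)D$ and $Z^*=\sqrt T\,D\{(P_T^*-P_T)\psi\}D$. Since $N(M)\le|M|_p$, Lemma 5.5(a) allows us to replace $\sqrt T(\widehat\Sigma-\Sigma)$ by $Z$ and $\sqrt T(\widehat\Sigma^*-\widehat\Sigma)$ by $Z^*$. Let $G$ be the centered Gaussian symmetric matrix whose entries have the long-run covariances of $D\psi(X_t)D$. Then $\mathbb E N(G)^2=O(1)$.

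Apply Lemma 5.2, with the truncation of Section 5.2, and the Cramér–Wold device. For any fixed number of entries, the laws of $Z$ and $G$ agree asymptotically, uniformly in the choice of entries. The same holds in probability for the conditional law of $Z^*$. The squared entries of all three matrices are uniformly integrable.

Let $M^K$ denote $M$ with its entries clipped to $[-K,K]$. For each of the three matrices,
$$\mathbb E|N(M)-N(M^K)|\le(\mathbb E|M-M^K|_p^2)^{1/2},$$
and the upper limit in $T$ of the right side tends to zero as $K\to\infty$.

For symmetric $M$ with entries in $[-K,K]$ and an integer $s\ge1$, define
$$t_s(M)=\sum_{j_1,\dots,j_{2s}}p_{j_1}\cdots p_{j_{2s}}M_{j_1j_2}M_{j_2j_3}\cdots M_{j_{2s}j_1}.$$
This is the trace of the $2s$-th power of $[\sqrt{p_jp_k}M_{jk}]$. Hence $N^{2s}\le t_s\le N^{2s-2}K^2$, and so
$$0\le t_s(M)^{1/(2s)}-N(M)\le K/s.$$

Every power of $t_s(M^K)$ is a weighted average of bounded continuous functions of a fixed number of entries. Thus all moments of $t_s(Z^K)$ and $t_s(G^K)$ agree asymptotically. The conditional moments of $t_s((Z^*)^K)$ agree with them in $L^1$. Apply polynomial approximation on $[0,K^{2s}]$, let $s\to\infty$, and then let $K\to\infty$. This shows that the law of $N(Z)$, and in probability the conditional law of $N(Z^*)$, approach the law of $N(G)$ in the bounded Lipschitz metric.

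Pass to a subsequence along which $N(G)$ converges in law. Let $q^-\le q^+$ be the lower and upper $(1-\gamma)$-quantiles of the limit. With probability tending to one,
$$q^--\epsilon/2\le\sqrt T\,\widehat c(\gamma)\le q^++\epsilon/2.$$
This gives $\widehat c(\gamma)=O_P(T^{-1/2})$. The two coverage bounds follow from the portmanteau theorem, applied to $(-\infty,q^-+\epsilon/2)$ and $(-\infty,q^+-\epsilon/2]$. □
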